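# A Poincaré–Birkhoff–Witt theorem for arbitrary filtered rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni, Saracco and Ştefan, extending work of Cassidy and Shelton, reduced the PBW property for deformations of a graded ring $A$ to the Jacobi conditions up to the complexity $c(A)$, which is read off from $\operatorname{Tor}_3^A$. Their theorem needs projective generators and a projective, minimal bimodule of relations. We prove a PBW theorem for any base ring, any filtered ambient ring and any bimodule of relations, with no projectivity or flatness assumption. We also replace $c(A)$ by a bound that can be smaller even over a field: it equals $2$ for a quadratic algebra with $c(A)=\infty$. As an application, the PBW theorem holds for every Lie–Rinehart algebra over an arithmetical ring.

## 1. Introduction

### 1.1. Setting

Let $F=\bigcup_{n\ge0}F_n$ be a ring with an increasing filtration such that $1\in F_0$ and $F_iF_j\subseteq F_{i+j}$. Put $S=F_0$ and $T=\operatorname{gr}F=\bigoplus_{n\ge 0}T^n$. Superscripts denote homogeneous components, and $T^+=T^{\ge1}$. The setting of [ASS] is the case $F=T$, $F_n=T^{\le n}$.

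Let $P\subseteq F$ be an $S$-subbimodule with $P\cap S=0$, and let $R=\operatorname{gr}P\subseteq T^+$ be its bimodule of leading terms. Put
$$I=TRT,\qquad \tilde I=T^+I+IT^+,\qquad A=T/I,\qquad U=F/\langle P\rangle .$$
We say that $P$ is *of PBW type* if the natural surjection $A\to\operatorname{gr}U$ is bijective. Set
$$P_n=\sum_{i+j+l=n}F_i\,(P\cap F_j)\,F_l .$$
The $n$-th *Jacobi condition* is
$$P_{n+1}\cap F_n\subseteq P_n. \tag{$J_n$}$$
Condition $(J_0)$ is automatic. Write $\operatorname{Tor}^A_{i,m}$ for the component of internal degree $m$ of $\operatorname{Tor}_i^A(S,S)$. The *complexity* of $A$ is
$$c(A)=\sup\{n:\operatorname{Tor}^A_{3,n+1}\neq0\},\qquad\text{with }\sup\emptyset=-1 .$$

### 1.2. Previous results

For Koszul algebras over a field, $(J_2)$ implies the PBW property [BrG, PP]. This was extended to $N$-homogeneous algebras in [FV] and, over von Neumann regular rings, in [BeG]. Positselski [Po] treats Koszul rings over an arbitrary base, under projectivity or flatness assumptions. Cassidy and Shelton [CS, Theorem 4.2] showed that $(J_1),\dots,(J_{c(A)})$ suffice for finitely and minimally presented algebras over a field.

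The most general results of this kind known to me are those of Ardizzoni, Saracco and Ştefan.

* **[ASS, Theorem 5.4(2)].** Suppose that $F=T=T_S(A^1)$, that $A^1$ and $R$ are projective left $S$-modules, that $R\cap\tilde I=0$, and that $P=\alpha(R)$ for a filtered bimodule map $\alpha$ whose leading part is the inclusion. Then $P$ is of PBW type if and only if $(J_n)$ holds for all $n\le c(A)$.
* **[ASS, Theorem 5.1].** For other graded rings $T$ generated in degree one, with $A^1$ projective, there is a similar criterion. It also requires the vanishing of a homology group $H_1({}^1M_*)$ that depends on the deformation.

### 1.3. New results

Let $\partial:T\otimes_SR\otimes_ST\to T$ be multiplication, and write $f[r]g$ for $f\otimes r\otimes g$. Let $C$ be the quotient of $T\otimes_SR\otimes_ST$ by the relations
$$\partial(x)\,y=x\,\partial(y).\tag{1}$$
The *bimodule of identities* is $Z=\ker(\partial:C\to T)$. By (1), $IZ=ZI=0$, so $Z$ is a graded $A$-bimodule.

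**Definition.** An integer $n\ge 0$ is *critical* if there is a homogeneous $A$-bimodule map $\varphi:Z\to A$ of negative degree with $\varphi(Z^{\le n})=0$ and $\varphi(Z^{n+1})\ne0$. Let $h$ be the supremum of the critical integers.

The critical integers depend only on $(T,R)$, not on $F$ or $P$.

**Theorem A.** *In the setting of §1.1, with no further hypothesis, the following hold.*

1. *$P$ is of PBW type if and only if $(J_n)$ holds for every critical $n$.*
2. *If $n$ is critical, then at least one of the following holds:*
   * *(a) $\operatorname{Tor}^T_{3,n+1}\to\operatorname{Tor}^A_{3,n+1}$ is not surjective;*
   * *(b) $\operatorname{Tor}^T_{2,n+1}\to\operatorname{Tor}^A_{2,n+1}$ is not injective;*
   * *(c) $R^{n+1}\cap\tilde I\ne0$.*
3. *Suppose that $A$ is generated by $A^1$ over $S$ and that no nonzero graded ideal of $A$ vanishes in all large degrees. Fix any integer $n\ge\max(h,0)$. Then $P$ is of PBW type if and only if the single condition $(J_n)$ holds.*

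**Corollary B.** *Let $S$ be any ring and $V$ any $S$-bimodule, placed in degree one.*

1. *Suppose that $T=T_S(V)$, or that $T=T_S(V)/\langle Q\rangle$ with $Q\subseteq V\otimes_SV$ and $R\subseteq T^{\ge2}$. Suppose also that $R\cap\tilde I=0$. Then $h\le c(A)$, and $P$ is of PBW type if and only if $(J_n)$ holds for those $n$ with $\operatorname{Tor}^A_{3,n+1}\ne0$.*
2. *Let $T$ be arbitrary. If $P\subseteq F_d$ and $\operatorname{Tor}^T_{2,m}=0$ for $m>d$, then $P$ is of PBW type if and only if $(J_n)$ holds for $n\le\max(c(A),d-1)$.*
3. *Let $F=T=T_S(V)$ and $N\ge1$. Let $P\subseteq T^{\le N}$ be any subbimodule, $R'$ its projection to $T^N$, and $A'=T/\langle R'\rangle$. If $c(A')\le N$, then $A'\to\operatorname{gr}U$ is bijective if and only if*
$$P\cap T^{\le N-1}=0\quad\text{and}\quad (VP+PV)\cap T^{\le N}\subseteq P.\tag{2}$$

Part 1 contains [ASS, Theorem 5.4(2)]. It drops both projectivity assumptions and the map $\alpha$, and it skips every degree in which $\operatorname{Tor}_3$ vanishes.

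Part 2 needs neither minimal relations nor the group $H_1({}^1M_*)$. Minimal relations need not exist: for $\mathbb Z[x]/(2x^2,x^3)$, the ideal $\tilde I$ has no complement in $I$.

Part 3 is the Braverman–Gaitsgory and Berger–Ginzburg criterion over an arbitrary ring.

The next two theorems concern fields. The first shows that $h$ can be much smaller than $c(A)$. The second gives a condition under which $h$ is exactly optimal.

**Theorem C.** *Let $k$ be a field with a nonzero element that is not a root of unity. There is a quadratic $k$-algebra $A$, with six generators and twelve relations, such that $\operatorname{Tor}^A_{3,m}\ne0$ for every $m\ge3$, while $2$ is the only critical integer. Thus $c(A)=\infty$, but the conditions (2) with $N=2$ characterize the PBW deformations of $A$.*

**Theorem D.** *Let $S=k$ be a field and $T=T_k(V)$. Suppose that the Hochschild cohomology $HH^3(A,A)$ vanishes in negative internal degrees. Then for every critical $n$ there is a deformation of $R$ over $k[\varepsilon]/(\varepsilon^2)$ that satisfies $(J_m)$ for all $m<n$ and violates $(J_n)$.*

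Finally, we apply the method to a classical non-flat problem. A commutative ring is *arithmetical* if the ideals of each localization at a maximal ideal are totally ordered. Dedekind domains, Prüfer domains and principal ideal rings are examples.

**Theorem E.** *Let $L$ be any Lie–Rinehart algebra over an arithmetical ring $S$. Then $\operatorname{Sym}_S(L)\to\operatorname{gr}U(S,L)$ is an isomorphism.*

Rinehart [Ri] proved this conclusion for projective $L$ over any commutative ring. Lazard [La] and Cartier [Ca] proved it for Lie algebras over Dedekind domains.

**Sources of the ideas.** Testing a PBW property on identities among relations goes back to Higgins [Hi] for Lie algebras and to Golod [Go] for standard bases. The central element in §3 is that of [CS, ASS]. Lemma 3.1 is a hypothesis-free form of the principle, used in [BrG], that obstructions are Hochschild $3$-cocycles. Conditions (a) and (b) are modelled on the theory of inert sets over a field [An, HL]. The calculation in §4 is a matrix form of the Massey product of a crossed bimodule; compare [BM].

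## 2. Jacobi conditions and identities

We have $F_iP_nF_j\subseteq P_{n+i+j}$. Hence, with $P_{-1}=0$,
$$X=\bigoplus_{n\ge0}P_n/P_{n-1}$$
is a graded $T$-bimodule. The inclusions $P_n\subseteq F_n$ induce a bimodule map $\partial':X\to T$ with image $I$. Put $K=\ker\partial'$. Then $K^0=0$ and
$$K^{n+1}=(P_{n+1}\cap F_n)/P_n .$$
So $(J_n)$ says exactly that $K^{n+1}=0$.

For $F=T$, the following lemma is [ASS, Theorem 2.12].

**Lemma 2.1.** *$P$ is of PBW type if and only if $K=0$.*

*Proof.* The kernel of $T^n\to\operatorname{gr}^nU$ is the image of $\langle P\rangle\cap F_n$ in $T^n$, while $I^n$ is the image of $P_n$.

Suppose $K=0$. Since $\langle P\rangle=\bigcup_mP_m$, repeated use of the Jacobi conditions gives $\langle P\rangle\cap F_n=P_n$. So the two images agree.

Conversely, suppose that they agree for all $n$. Then $\langle P\rangle\cap F_n=P_n+(\langle P\rangle\cap F_{n-1})$. By induction $\langle P\rangle\cap F_n=P_n$, which implies $(J_n)$. ∎

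**Lemma 2.2.** *There is a surjection of graded $T$-bimodules $\kappa:C\to X$ with $\kappa(Z)=K$. For $f\in F_i$, $p\in P\cap F_j$ and $g\in F_l$, it sends $\bar f[\bar p]\bar g$ to the class of $fpg$ in $X^{i+j+l}$.*

*Proof.* The maps $R^j=(P\cap F_j)/(P\cap F_{j-1})\to P_j/P_{j-1}$ are $S$-bimodule maps. They extend to a $T$-bimodule map $T\otimes_SR\otimes_ST\to X$. This map is onto by the definition of $P_n$, and its composite with $\partial'$ is $\partial$.

Let $x,y\in X$ be the classes of $p\in P_m$ and $p'\in P_n$. Both $\partial'(x)y$ and $x\,\partial'(y)$ are the class of $pp'$ in $X^{m+n}$. So the map respects (1) and descends to $\kappa:C\to X$. Since $\kappa$ is onto and $\partial'\kappa=\partial$, we get $\kappa(Z)=K$. ∎

In particular, $K$ is an $A$-bimodule.

## 3. A failure of PBW is detected in $A$

**Lemma 3.1.** *If $K\ne0$, there is a nonzero homogeneous $A$-bimodule map $\psi:K\to A$ of negative degree.*

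*Proof.* Consider the graded ring $D=\bigoplus_{n\ge0}F_n/P_n$, and let $z\in D^1$ be the class of $1\in F_1$. Then $z$ is central and $D/zD=A$. The annihilator $W$ of $z$ has components
$$W^n=(P_{n+1}\cap F_n)/P_n=K^{n+1}.$$
The $A$-bimodule structures on $W$ and $K$ agree, since both are induced by multiplication in $F$.

The ideal $z^jD$ lies in degrees $\ge j$. Since $W\ne0$, there is therefore a largest $j\ge0$ with $W\subseteq z^jD$.

For $0\le i<j$, we claim that the surjection
$$z\cdot{}:\ z^iD/z^{i+1}D\longrightarrow z^{i+1}D/z^{i+2}D$$
is injective. Let $x\in z^iD$ satisfy $zx=z^{i+2}y$. Then $x-z^{i+1}y\in W\subseteq z^{i+1}D$, so $x\in z^{i+1}D$. This proves the claim.

Hence multiplication by $z^j$ is a bimodule isomorphism $A\to z^jD/z^{j+1}D$. The composite
$$K\cong W\longrightarrow z^jD/z^{j+1}D\cong A$$
has degree $-j-1$. It is nonzero by the choice of $j$. ∎

**Proof of Theorem A(1) and A(3).** If $P$ is of PBW type, all Jacobi conditions hold by Lemma 2.1.

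Suppose that $P$ is not of PBW type. Take $\psi$ as in Lemma 3.1, of degree $-e<0$. By Lemma 2.2, $\varphi=\psi\kappa|_Z$ is nonzero. Let $m+1$ be the least degree on which $\varphi$ is nonzero. Then $m$ is critical and $K^{m+1}\ne0$, so $(J_m)$ fails. This proves (1).

For (3), choose $0\ne a\in\psi(K^{m+1})$ and put $H=AaA\subseteq\psi(K)$. Since $A$ is generated in degree one, $H^{i+1}=A^1H^i+H^iA^1$ for $i\ge\deg a$. By the hypothesis on ideals, $H^i\ne0$ for all $i\ge\deg a=m+1-e$. As $n\ge h\ge m$, we may take $i=n+1-e$. Hence $\psi(K^{n+1})\ne0$, and $(J_n)$ fails. ∎

## 4. Generators of the bimodule of identities

### 4.1. Tor in terms of matrices

Choose a family $(a_i)$ of homogeneous elements that generates $T^+$ both as a left ideal and as a right ideal. For instance, take all nonzero homogeneous elements of $T^+$. Write $a$ for this family as a row and $c$ for the same family as a column. All other rows, columns and square matrices below are indexed by the same set and have finitely many nonzero entries. A matrix $b$ has degree $m$ if each $b_{ij}$ has degree $m-\deg a_i-\deg a_j$.

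Let $\Lambda$ be $T$ or $A$, and let $M_\Lambda$ be the group of such matrices over $\Lambda$. Put
$$M'_\Lambda=\{b:ab=0\},\qquad M''_\Lambda=\{b:bc=0\}.$$
Let $M^\circ_\Lambda$ be the additive span of the products $uv$, where $u$ is a column with $au=0$ and $v$ is a row with $vc=0$.

**Lemma 4.1.** *There are isomorphisms of graded groups*
$$\operatorname{Tor}_2^\Lambda(S,S)\cong\frac{\{b\in M_\Lambda:abc=0\}}{M'_\Lambda+M''_\Lambda},\qquad \operatorname{Tor}_3^\Lambda(S,S)\cong\frac{M'_\Lambda\cap M''_\Lambda}{M^\circ_\Lambda}.$$
*Under them, the maps induced by $T\to A$ are given by reducing matrices modulo $I$.*

*Proof.* Dimension shifting along $0\to\Lambda^+\to\Lambda\to S\to0$ gives
$$\operatorname{Tor}_2^\Lambda(S,S)=\ker(\Lambda^+\otimes_\Lambda\Lambda^+\to\Lambda^+),\qquad \operatorname{Tor}_3^\Lambda(S,S)=\operatorname{Tor}_1^\Lambda(\Lambda^+,\Lambda^+).\tag{3}$$

Let $G$ be the free right $\Lambda$-module of columns and $H$ the free left $\Lambda$-module of rows. They map onto $\Lambda^+$ by $u\mapsto au$ and $v\mapsto vc$, with kernels $G'$ and $H'$. Identify $G\otimes_\Lambda H$ with $M_\Lambda$.

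Since $G$ and $H$ are free, $G'\otimes_\Lambda H=M'_\Lambda$ and $G\otimes_\Lambda H'=M''_\Lambda$. The image of $G'\otimes_\Lambda H'$ is $M^\circ_\Lambda$.

Thus $\Lambda^+\otimes_\Lambda\Lambda^+=M_\Lambda/(M'_\Lambda+M''_\Lambda)$, and the multiplication map is $b\mapsto abc$. This gives the first formula. The second follows from
$$\operatorname{Tor}_1^\Lambda(\Lambda^+,\Lambda^+)=\ker(G'\otimes_\Lambda\Lambda^+\to G\otimes_\Lambda\Lambda^+)=\ker(M'_\Lambda/M^\circ_\Lambda\to M_\Lambda/M''_\Lambda).$$
All the exact sequences used are compatible with $T\to A$. ∎

### 4.2. The main calculation

**Proposition 4.2.** *Suppose that $\operatorname{Tor}^T_{3,m}\to\operatorname{Tor}^A_{3,m}$ is surjective, that $\operatorname{Tor}^T_{2,m}\to\operatorname{Tor}^A_{2,m}$ is injective, and that $R^m\cap\tilde I=0$. Then $Z^m\subseteq T^+Z+ZT^+$.*

*Proof.* Let $w\in Z^m$. We use the three hypotheses in reverse order.

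*Step 1.* Since $C=[R]+CT^++T^+C$, we can write
$$w=[r]+xc-ay,$$
where $r\in R^m$, $x$ is a row over $C$, $y$ is a column over $C$, and all terms have degree $m$. Applying $\partial$ gives $r\in\tilde I$. So $r=0$.

*Step 2.* The entries of $\partial x$ and $\partial y$ lie in $I\subseteq T^+$. Hence there are $b_1,b_2\in M_T$ of degree $m$ with $\partial x=ab_1$ and $\partial y=b_2c$.

We have $a(b_1-b_2)c=\partial w=0$, so $b_1-b_2$ defines a class in $\operatorname{Tor}^T_{2,m}$. Modulo $I$, the matrix $b_1$ lies in $M'_A$ and $b_2$ lies in $M''_A$. So this class maps to zero in $\operatorname{Tor}^A_{2,m}$, and it is therefore zero.

Write $b_1-b_2=b'+b''$ with $ab'=0$ and $b''c=0$, both of degree $m$. The matrix $b=b_1-b'=b_2+b''$ satisfies
$$ab=\partial x,\qquad bc=\partial y .$$

*Step 3.* Modulo $I$, the matrix $b$ lies in $M'_A\cap M''_A$. Its class in $\operatorname{Tor}^A_{3,m}$ comes from $\operatorname{Tor}^T_{3,m}$. Lifting from $A$ to $T$ and using $I=\partial C$, we obtain
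$$b=b_0+\sum_lu_lv_l+\partial e .$$
Here the sum is finite, $b_0\in M_T$ satisfies $ab_0=0=b_0c$, and $e$ is a matrix over $C$. The columns $u_l$ and rows $v_l$ over $T$ satisfy $au_l=\partial p_l$ and $v_lc=\partial q_l$ for some $p_l,q_l\in C$.

Put
$$x'=x-\sum_lp_lv_l-ae,\qquad y'=y-\sum_lu_lq_l-ec .$$
Then $\partial x'=ab_0=0$ and $\partial y'=b_0c=0$. So the entries of $x'$ and $y'$ lie in $Z$. By (1),
$$x'c-ay'=w-\sum_l\big(p_l\,\partial(q_l)-\partial(p_l)\,q_l\big)=w .$$
Hence $w\in ZT^++T^+Z$. ∎

**Proof of Theorem A(2).** Suppose that none of (a), (b), (c) holds. By Proposition 4.2, $Z^{n+1}$ lies in the subbimodule generated by $Z^{\le n}$. So $n$ is not critical. ∎

**Proof of Corollary B.** (1) Let $\mathcal T=T_S(V)$. Since $\mathcal T^+=V\otimes_S\mathcal T$, multiplication identifies $\mathcal T^+\otimes_{\mathcal T}\mathcal T^+=V\otimes_S\mathcal T^+$ with $\mathcal T^{\ge2}$. For a graded ideal $J\subseteq\mathcal T^{\ge2}$, formula (3) and right exactness of the tensor product then give
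$$\operatorname{Tor}_2^{\mathcal T/J}(S,S)=J/(\mathcal T^+J+J\mathcal T^+).$$

If $T=\mathcal T$, this shows $\operatorname{Tor}_2^T(S,S)=0$. In the quadratic case, write $A=\mathcal T/J$. Then $\operatorname{Tor}_2^T(S,S)$ is the degree-two component of $\langle Q\rangle$, and it embeds in $\operatorname{Tor}^A_{2,2}$, the degree-two component of $J$. So (b) never holds. Condition (c) is excluded by hypothesis, and (a) forces $\operatorname{Tor}^A_{3,n+1}\neq0$. Now apply Theorem A.

(2) Condition (a) forces $n\le c(A)$. Each of (b) and (c) forces $n+1\le d$.

(3) The leading term of a nonzero element of $P\cap T^{\le N-1}$ would be a nonzero element of the kernel of $A'\to\operatorname{gr}U$. So the first condition in (2) is necessary.

Assume that it holds. Then $R=R'$ and $R\cap\tilde I=0$. Moreover $P_n=0$ for $n<N$, $P_N=P$, and $P_{N+1}=P+VP+PV$. Thus $(J_n)$ holds for $n<N$, and $(J_N)$ is equivalent to the second condition in (2). Apply part (1). ∎

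## 5. Algebras over a field

In this section $S=k$ is a field and $T=T_k(V)$.

### 5.1. Infinite complexity with one critical integer

**Proposition 5.1.** *Let $R\subseteq T^{\le d}$. Let $t_1,t_2\in V$ be nonzerodivisors in $A$. Suppose that $\sigma_1,\sigma_2\in GL(V)$, extended to $T$, satisfy*
$$\sigma_i(R)=R,\qquad t_iv-\sigma_i(v)t_i\in R\quad\text{for all }v\in V .$$
*If $\sigma_1\sigma_2^{-1}=\lambda\cdot\mathrm{id}_V$ and $\lambda$ is not a root of unity, then $h\le d$.*

*Proof.* Let $\varphi:Z\to A$ be a bimodule map of degree $-e<0$ that vanishes on $Z^{\le d+1}$. We must show that $\varphi=0$.

Let $(t,\sigma)$ be either pair $(t_i,\sigma_i)$. The automorphism $\sigma$ acts compatibly on $T$, $C$, $Z$ and $A$. Define a linear map $\delta:T\to C$ by $\delta(1)=0$ and
$$\delta(v_1\cdots v_m)=\sum_{j=1}^m\sigma(v_1\cdots v_{j-1})\,[tv_j-\sigma(v_j)t]\,v_{j+1}\cdots v_m .$$
Then $\delta(fg)=\delta(f)g+\sigma(f)\delta(g)$ and $\partial\delta(f)=tf-\sigma(f)t$. Therefore
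$$\theta(x)=tx-\sigma(x)t-\delta(\partial x)$$
defines a map $\theta:C\to Z$ of degree one.

For $f\in T$ and $x\in C$, relation (1) gives
$$\delta(f)\,\partial x=(tf-\sigma(f)t)\,x,\qquad \sigma(\partial x)\,\delta(f)=\sigma(x)\,(tf-\sigma(f)t).$$
Substituting these into the definition of $\theta$ yields
$$\theta(fx)=\sigma(f)\theta(x),\qquad \theta(xf)=\theta(x)f .$$
So $\theta(C)$ lies in the subbimodule generated by $\theta([R])\subseteq Z^{\le d+1}$. Hence $\varphi\theta=0$.

For $w\in Z$ we have $\theta(w)=tw-\sigma(w)t$. It follows that
$$\varphi(\sigma w)\,t=t\,\varphi(w)=\sigma(\varphi(w))\,t .$$
As $t$ is a nonzerodivisor, $\varphi$ commutes with $\sigma$.

Thus $\varphi$ commutes with $\sigma_1\sigma_2^{-1}$, which acts by $\lambda^m$ in degree $m$. For $w\in Z^m$ we get $\lambda^m\varphi(w)=\lambda^{m-e}\varphi(w)$. So $\varphi(w)=0$. ∎

**Proof of Theorem C.** Let
$$B=k\langle x_1,x_2,x_3,x_4\rangle/\langle x_1x_2,\ x_2x_3-x_3x_2,\ x_2x_4\rangle .$$
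By [CS, Example 5.2], $\operatorname{Tor}^B_{3,m}\ne0$ for every $m\ge3$. Choose $q\in k^\times$ that is not a root of unity. Let $A$ be obtained from $B$ by adjoining generators $s,t$ and the nine relations
$$sx_i=q^{-1}x_is,\qquad tx_i=qx_it\quad(1\le i\le4),\qquad ts=q^2st .$$
Setting $s=t=0$ exhibits $B$ as a graded retract of $A$. So $\operatorname{Tor}^A_{3,m}\ne0$ for every $m\ge3$.

The algebra $A$ is an iterated skew polynomial ring over $B$ defined by automorphisms, and $t_1=t$, $t_2=s$ are nonzerodivisors. They satisfy the hypotheses of Proposition 5.1 with
$$\sigma_1:(x_i,s,t)\mapsto(qx_i,\ q^2s,\ t),\qquad \sigma_2:(x_i,s,t)\mapsto(q^{-1}x_i,\ s,\ q^{-2}t),$$
and $\lambda=q^2$. Hence $h\le2$. Since $C^{\le2}=[R]$, we have $Z^{\le2}=0$. So no integer below $2$ is critical.

Replacing $x_1x_2=0$ by $x_1x_2=1$ forces $x_4=0$. This deformation is not of PBW type, so some integer is critical, and it must be $2$. The last assertion follows as in the proof of Corollary B(3). ∎

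The argument gives $h\le 2$ with any quadratic algebra in place of $B$. These algebras do have nontrivial PBW deformations: replacing the last relation by $ts-q^2st=1$ again gives an iterated Ore extension of $B$.

### 5.2. Hochschild cocycles and optimality

The ideal $I$ is a free left $T$-module, so $0\to Z\to C\to I\to0$ splits as a sequence of left modules. By (1), $IC=CI$, so $C/IC=A\otimes R\otimes A$. Since $IZ=0$, applying $A\otimes_T-$ gives an exact sequence
$$0\to Z\to A\otimes R\otimes A\to I/(I\cdot I)\to0 .$$
Splice it with the standard exact sequence
$$0\to I/(I\cdot I)\to A\otimes V\otimes A\to A\otimes A\to A\to0 .$$
This shows that $Z$ is a third syzygy of the bimodule $A$. Hence, in each internal degree,
$$HH^3(A,A)=\operatorname{coker}\big(\operatorname{Hom}_k(R,A)\to\operatorname{Hom}_{A\text{-}A}(Z,A)\big).\tag{4}$$

So the maps that define critical integers are the Hochschild $3$-cocycles of negative degree. Maps witnessing distinct critical integers are linearly independent. Consequently, *$h$ is finite whenever $V$, $R$ and the negative part of $HH^3(A,A)$ are finite-dimensional*, whatever the value of $c(A)$.

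**Proof of Theorem D.** Let $\varphi$, of degree $-e$, witness that $n$ is critical. By (4), $\varphi$ is induced by a linear map $R\to A$ of degree $-e$. Lift it to a linear map $\alpha:R\to T$ of the same degree. Extend $\alpha$ to a $T$-bimodule map on $E=T\otimes R\otimes T$. If $\xi\in E$ and $\partial\xi=0$, then $\alpha(\xi)$ reduces modulo $I$ to the value of $\varphi$ on the class of $\xi$.

Take $F=T[\varepsilon]$, with $\varepsilon^2=0$ and $\deg\varepsilon=0$, and put $P=(\mathrm{id}+\varepsilon\alpha)(R[\varepsilon])$. Then $\operatorname{gr}P=R[\varepsilon]$, and
$$P_m=\{\partial\xi+\varepsilon\alpha(\xi):\xi\in E^{\le m}\}+\varepsilon I^{\le m}.$$
Comparing components of degree $m+1$ gives
$$P_{m+1}\cap F_m=P_m+\{\varepsilon\alpha(\xi):\xi\in E^{m+1},\ \partial\xi=0\}.$$

For $m<n$, these elements $\alpha(\xi)$ lie in $I^{\le m}$, because $\varphi(Z^{\le n})=0$. So $(J_m)$ holds.

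For the same reason, $P_n\cap\varepsilon T\subseteq\varepsilon I$. But there is $\xi\in E^{n+1}$ with $\partial\xi=0$ and $\alpha(\xi)\notin I$. So $(J_n)$ fails. ∎

Extending scalars to $k[\varepsilon]$ does not change the critical integers, since a bimodule map $Z[\varepsilon]\to A[\varepsilon]$ is a pair of bimodule maps $Z\to A$. Under the hypothesis of Theorem D, $h$ is therefore exactly the least bound that works for all deformations over $k[\varepsilon]$. I do not claim optimality without that hypothesis.

## 6. Lie–Rinehart algebras

Let $S$ be commutative. A *Lie–Rinehart algebra* over $S$ is a Lie ring $L$ that is an $S$-module and acts on $S$ by derivations, subject to
$$(sx)(s')=s\,x(s'),\qquad [x,sy]=s[x,y]+x(s)y .$$
Its enveloping ring $U(S,L)$ is generated by the ring $S$ and the additive group $L$, with relations
$$s\cdot x=sx,\qquad x\cdot s-s\cdot x=x(s),\qquad x\cdot y-y\cdot x=[x,y].$$
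It is filtered by placing $S$ in degree $0$ and $L$ in degree $1$.

**Lemma 6.1.** *Let $S$ be arithmetical, $G$ a free $S$-module, $N\subseteq G$ a submodule, and $T=\operatorname{Sym}_S(G)$. The kernel of the multiplication map $T\otimes_SN\to T$ is generated as a $T$-module by the elements*
$$g\otimes ag'-g'\otimes ag\qquad(a\in S,\ \ g,g'\in G,\ \ ag,ag'\in N).\tag{5}$$

*Proof.* These elements lie in the kernel. The kernel commutes with localization. So does the submodule generated by (5), by clearing denominators. We may therefore assume that the ideals of $S$ are totally ordered. Each element of the kernel comes from a finitely generated submodule of $N$, so we may also assume that $N$ is finitely generated.

In any finite matrix over $S$, some entry divides all the others. Row and column operations therefore give a basis $(e_i)$ of $G$ with
$$N=Sa_1e_1\oplus\dots\oplus Sa_re_r,\qquad a_1\mid a_2\mid\dots\mid a_r .$$
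The multiplication map is graded by the monomials $\mu$ in the $e_i$. An element of the kernel of multidegree $\mu$ has the form
$$\sum_{i\le r,\ e_i\mid\mu}(\mu/e_i)\otimes c_ia_ie_i\qquad\text{with }\sum c_ia_i=0 .$$
Let $j$ be the least index in the sum. Then $a_ie_j\in N$ for every index $i$ in the sum. Modulo multiples of (5), we may thus replace $(\mu/e_i)\otimes a_ie_i$ by $(\mu/e_j)\otimes a_ie_j$. The element becomes $(\mu/e_j)\otimes(\sum c_ia_i)e_j=0$. ∎

**Proof of Theorem E.** Choose a surjection $\mathfrak f\to L$ from a free Lie ring. Then $\mathfrak f$ acts on $S$, and $G=S\otimes_{\mathbb Z}\mathfrak f$ is a Lie–Rinehart algebra with bracket
$$[s\otimes x,s'\otimes y]=ss'\otimes[x,y]+s\,x(s')\otimes y-s'\,y(s)\otimes x .$$
It maps onto $L$. The kernel $N$ is an $S$-submodule and a Lie ideal, and it acts trivially on $S$.

A free Lie ring is a free abelian group, so $G$ is a free $S$-module. By Rinehart's theorem [Ri, Theorem 3.1], $F=U(S,G)$ has $\operatorname{gr}F=T=\operatorname{Sym}_S(G)$.

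Take $P=N\subseteq F_1$. It is an $S$-subbimodule, since its elements commute with $S$. We have $P_1=R=N$, $A=\operatorname{Sym}_S(L)$ and $U=U(S,L)$. By Lemmas 2.1 and 2.2, it suffices to show that $\kappa(Z)=0$.

The elements $g[\nu]-[\nu]g$, for $g\in G$ and $\nu\in N$, lie in $Z$. Modulo the subbimodule they generate, $C$ is a quotient of $T\otimes_SN$. By Lemma 6.1, $Z$ is therefore generated by these elements together with the elements $g[ag']-g'[ag]$, where $ag,ag'\in N$.

Their images under $\kappa$ are the classes in $P_2/N$ of
$$g\cdot\nu-\nu\cdot g=[g,\nu],\qquad g\cdot(ag')-g'\cdot(ag)=[g,ag']-g'(a)\,g .$$
Both brackets lie in $N$. So it remains to prove the following statement in $L$: if $ax=ay=0$, then $y(a)x=0$.

Whenever $aw=0$, we have $0=[w,aw]=w(a)w$. Taking $w=x$, $y$ and $x+y$ gives
$$x(a)x=0,\qquad y(a)y=0,\qquad y(a)x=-x(a)y .$$
Localize the $S$-module $L$ at a maximal ideal. There, one of $x(a)$ and $y(a)$ divides the other. If $x(a)$ divides $y(a)$, then $y(a)x=0$ by the first equation. Otherwise $x(a)y=0$ by the second, and $y(a)x=0$ by the third. So $y(a)x$ vanishes locally everywhere, and hence in $L$. ∎

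**Example 6.2.** Some hypothesis on $S$ is needed, even in characteristic zero. Let $k$ be any field and $S=k[a,u,v]/(a,u,v)^2$. Let $L$ have $k$-basis $x,y,e,f$, with
$$uy=f,\quad vx=ae=-f,\qquad [x,y]=-[y,x]=e,\qquad x(a)=u,\quad y(a)=v .$$
All other products, brackets and values involving $a,u,v$ and these basis elements are zero. The only nontrivial instances of the Lie–Rinehart axioms are $ae+uy=0$ and $-ae+vx=0$, and both hold. In $U(S,L)$,
$$0=x\cdot(ay)=(ax)\cdot y+x(a)y=f .$$
So $L\to U(S,L)$ is not injective.

## 7. Limits of Theorem A

**Conditions (b) and (c) cannot be omitted.** Let $k$ be a field and $n\ge3$. Consider the two presentations
$$F=T=k[x]/(x^{n+1}),\quad P=k(x^2-1);\qquad\qquad F=T=k[x],\quad P=kx^2+k(x^{n+1}-1).$$
In both, $A=k[x]/(x^2)$ and $c(A)=2$. In both, $(J_m)$ holds for all $m<n$, yet $U=0$. Condition (c) never holds in the first presentation, and (b) never holds in the second.

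**The Jacobi conditions can be independent.** Let $n\ge2$. Take the quiver consisting of a path $a_1\cdots a_{n+1}$ through distinct vertices and one more arrow $b$ parallel to $r=a_1\cdots a_n$. Let $F=T$ be its path algebra. Put $r'=a_2\cdots a_{n+1}$ and $P=k(r-\lambda b)+kr'$.

Then $Z$ is spanned by $[r]a_{n+1}-a_1[r']$, which $\kappa$ sends to the class of $-\lambda ba_{n+1}$ modulo $P_n=P$. So $(J_n)$ fails exactly when $\lambda\ne0$, and every other Jacobi condition holds.

Taking disjoint unions, any finite set of integers $\ge2$ is the set of critical integers of some presentation. For that presentation, each subset is the exact set of failing conditions of some deformation.

**Tor cannot be replaced by bar homology over $S$.** Let $F=T=\mathbb Z\langle x,y\rangle$ and $P=\mathbb Z(2x-1)$. Then $A=T_{\mathbb Z}(\mathbb Z/2\oplus\mathbb Z)$ is a tensor ring, so its normalized bar complex $(A^+)^{\otimes_S\bullet}$ has no homology above degree one. But $U=\mathbb Z[\tfrac12][y]$ is commutative and $A$ is not, so $P$ is not of PBW type. Without flatness, the ordinary groups $\operatorname{Tor}^A(S,S)$ must be used.

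## References

* **[An]** D. Anick, *Non-commutative graded algebras and their Hilbert series*, J. Algebra 78 (1982), 120–140.
* **[ASS]** A. Ardizzoni, P. Saracco, D. Ştefan, *PBW-deformations of graded rings*, arXiv:1710.04444.
* **[BM]** H.-J. Baues, E. G. Minian, *Crossed extensions of algebras and Hochschild cohomology*, Homology Homotopy Appl. 4 (2002), 63–82.
* **[BeG]** R. Berger, V. Ginzburg, *Higher symplectic reflection algebras and non-homogeneous N-Koszul property*, J. Algebra 304 (2006), 577–601.
* **[BrG]** A. Braverman, D. Gaitsgory, *Poincaré–Birkhoff–Witt theorem for quadratic algebras of Koszul type*, J. Algebra 181 (1996), 315–328.
* **[Ca]** P. Cartier, *Remarques sur le théorème de Birkhoff–Witt*, Ann. Scuola Norm. Sup. Pisa 12 (1958), 1–4.
* **[CS]** T. Cassidy, B. Shelton, *PBW-deformation theory and regular central extensions*, J. Reine Angew. Math. 610 (2007), 1–12. Numbering as in arXiv:math/0603375.
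* **[FV]** G. Fløystad, J. E. Vatne, *PBW-deformations of N-Koszul algebras*, J. Algebra 302 (2006), 116–155.
* **[Go]** E. S. Golod, *Standard bases and homology*, Lecture Notes in Math. 1352, Springer, 1988, 88–95.
* **[HL]** S. Halperin, J.-M. Lemaire, *Suites inertes dans les algèbres de Lie graduées*, Math. Scand. 61 (1987), 39–67.
* **[Hi]** P. J. Higgins, *Baer invariants and the Birkhoff–Witt theorem*, J. Algebra 11 (1969), 469–482.
* **[La]** M. Lazard, *Sur les algèbres enveloppantes universelles de certaines algèbres de Lie*, Publ. Sci. Univ. Alger Sér. A 1 (1954), 281–294.
* **[PP]** A. Polishchuk, L. Positselski, *Quadratic Algebras*, Amer. Math. Soc., 2005.
* **[Po]** L. Positselski, *Relative nonhomogeneous Koszul duality*, arXiv:1911.07402.
* **[Ri]** G. S. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. 108 (1963), 195–222.
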